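# RANDOM RIGHT RESOLVERS ARE SYNCHRONIZING

Claude

*Autonomous unpublished manuscript*

We study random right resolvers onto a fixed strongly connected graph $M$. We give a necessary and sufficient condition on the sizes of the fibres for the resolver to be synchronizing with high probability, which answers a question of Morrison. For fibres of comparable sizes we find the exact order of the probability of failure. We deduce that the $O(G)$ conjecture of Ashley, Marcus and Tuncel holds for almost every graph of the model.

**Introduction.** In this article, we study the synchronization of random extensions of a graph. Let $M$ be a finite strongly connected directed graph, with loops and parallel edges allowed. Above each vertex $I$ we place a set $V_I$ of $n_I\ge1$ *states*, called a *fibre*. To each edge $e:I\to J$ we attach a map $f_e:V_I\to V_J$. Drawing an edge labelled $e$ from each $x\in V_I$ to $f_e(x)$ gives a graph $G$, and the labelling $\Phi:G\to M$ is a *right resolver*. Every right resolver onto $M$ arises in this way. We call $\Phi$ *random* when the maps $f_e$ are independent and uniformly distributed.

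A path $u$ of $M$ issued from $I$ sends $x\in V_I$ to a state $x\cdot u$. The resolver is *synchronizing* if some path sends a whole fibre to a single state. When $M$ has one vertex, $\Phi$ is an automaton and such a path is a reset word. Berlinkov [2] proved that a random automaton with at least two letters has a reset word with high probability. After computer experiments on the generalized road colouring problem, Morrison [6] raised the corresponding question for right resolvers.

A small example shows that having many states is not enough. Let $M$ have two edges from $I$ to $J$ and one from $J$ to $I$, and take $n_I=2$. The resolver fails to synchronize exactly when both return maps to $V_I$ are bijective. The probability of this event tends to $1/4$ as $n_J\to\infty$.

We must therefore decide for which fibre sizes the probability $q$ that $\Phi$ is *not* synchronizing tends to $0$, and then at what speed. The answers involve the *width*
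$$N=\max_{\gamma}\ \min_{I\in\gamma}\ n_I ,$$
where $\gamma$ ranges over the simple cycles of $M$, and the *excess* $\chi$, the number of edges of $M$ minus its number of vertices. We assume throughout that $\chi\geq1$. This only excludes a single cycle, the analogue of a one-letter alphabet. The article has three parts.

In the first part, we show that when no fibre is very small, the only significant obstruction to synchronization is a small set of states with no exit.

In the second part, we prove that $q=O(1/N)$ for all fibre sizes. If every fibre has at least two states, then $q\to0$ if and only if $N\to\infty$.

In the third part, we show that $q$ has order $n^{-\chi}$ when all the fibres have size of order $n$, and we give the application to the $O(G)$ conjecture. That conjecture is not settled here for arbitrary graphs.

**1. Merging pairs of states.** We write $v$ for the number of vertices of $M$ and $\Delta\ge2$ for its largest out-degree. Constants may depend on $M$ and on the parameters named in a statement, but never on the $n_I$. In the proofs of upper bounds we assume that $N$ is large.

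Two states $x,y$ of a fibre are *mergeable* if $x\cdot u=y\cdot u$ for some path $u$. Merging pairs one after another gives Černý's classical criterion: for any given fibre, $\Phi$ is synchronizing if and only if all pairs in that fibre are mergeable.

A nonempty set of states is *closed* if no edge of $G$ leaves it. Such a set meets every fibre, so two disjoint closed sets prevent synchronization. The minimal closed sets are strongly connected and are called *principal components*.

1.1. *A cycle and an ear.* Fix a simple cycle $\gamma$ attaining the width, and a vertex $O$ of $\gamma$ with $n_O=N$. Put $V=V_O$.

Since $\chi\ge1$, some edge $e$ outside $\gamma$ has its source $S$ on $\gamma$. Let $\eta$, the *ear*, consist of $e$ followed by a shortest path back to $\gamma$, possibly empty. The edges of $\eta$ are distinct and lie outside $\gamma$, and the same holds for its interior vertices.

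Let $\alpha$ be the shortest path along $\gamma$ from $O$ to $S$, and $\theta$ the shortest path along $\gamma$ from the end of $\eta$ to $O$. Let $a$ be one turn of $\gamma$ from $O$, and put $b=\alpha\eta\theta$. The closed paths $a$ and $b$ have length at most $3v$, and neither is a prefix of the other.

Let $Z=V\cdot a^N$ be the set of periodic points of the map $x\mapsto x\cdot a$. The following estimate is a classical one for random mappings.

PROPOSITION 1. *For every $j\ge1$, $P[|Z|=j]\le \exp(-j(j-1)/2N)$.*

PROOF. Condition on the maps of all the edges of $a$ except the first. The states $x\cdot a$, for $x\in V$, are then independent with a common law $\mu$. A given set $X$ of $j$ states is permuted with probability $j!\prod_{x\in X}\mu(x)$. By Maclaurin's inequality, the sum over $X$ is at most
$$j!\binom Nj N^{-j}=\prod_{i<j}\Bigl(1-\frac iN\Bigr).\qquad\square$$

1.2. *Small closed sets are the only obstruction.* Fix $0<\delta\le1$ and assume in this subsection that $n_I\ge N^\delta$ for every $I$. Call a closed set *small* if it has at most $N^{\delta/4}$ states.

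THEOREM 2. *For every $A>0$, the following holds with probability $1-O(N^{-A})$: any two states of $V$ from which no small closed set can be reached are mergeable.*

The pair criterion gives at once:

COROLLARY 3. *For every $A>0$, the probability that $\Phi$ is not synchronizing and has no small closed set is $O(N^{-A})$.*

Call a pair $(x,y)\in V^2$ *$D$-free* if the states $x\cdot u$ and $y\cdot u$ are all distinct as $u$ ranges over the paths of length at most $D$ issued from $O$. The theorem rests on the next lemma. The idea of collapsing onto the periodic points of one map and then using fresh randomness to merge pairs comes from Nicaud's work on automata [7]; see also Martinsson [5].

LEMMA 4. *Let $c>0$ and $D=\lfloor c\log N\rfloor$. There is $c'>0$ such that, for large $N$, all $D$-free pairs are mergeable with probability at least $1-\exp(-N^{c'})$.*

PROOF. Put $h=\lfloor (D-v)/3v\rfloor$. Choose a constant $0<\tau\le\delta/2$ so small that $T=\lfloor N^\tau\rfloor\le2^h$. Fix $T$ distinct paths $u_1,\dots,u_T$ in $\{a,b\}^h\alpha$. They go from $O$ to $S$, have length at most $D$, and none is a prefix of another. Put $s=\lceil N^{1/2-2\tau/3}\rceil$.

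Fix $(x,y)\in V^2$. Reveal the edges followed by $x$ and $y$ along the $u_i$. At most $2TD+2$ states are seen. If a coincidence occurs, the pair is not $D$-free and we stop. Otherwise, the $2T$ states $x_i=x\cdot u_i$ and $y_i=y\cdot u_i$ are distinct, and none of their outgoing edges has been revealed.

We now perform $T$ trials. In trial $i$, we follow $\eta\theta a^s\alpha$ first from $x_i$ and then from $y_i$. The trial stops and fails as soon as an edge ends at a state already seen. Thus every edge examined is new, and its endpoint is conditionally uniform in its fibre.

A trial has $O(1)$ steps ending over the interior of $\eta$, where $O(TD)$ states have been seen. It has $O(s)$ steps ending over $\gamma$, where $O(Ts)$ states have been seen. Its conditional probability of failure is therefore
$$O(TDN^{-\delta})+O(Ts^2/N)=o(1),$$
which we may assume to be at most $1/4$. The probability that at least $3T/4$ trials fail is then at most $2^T4^{-3T/4}=2^{-T/2}$.

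A successful trial supplies the pairs
$$(x_i\cdot\eta\theta a^j\alpha,\ y_i\cdot\eta\theta a^j\alpha),\qquad 0\le j\le s .$$
So, except with probability $2^{-T/2}$, we obtain at least $N^{1/2+\tau/3}/5$ disjoint pairs in $V_S$, all of them images of $(x,y)$. The value of $f_e$ has been revealed at none of their states.

Now reveal all the maps other than $f_e$. This determines $Z$. The path $\eta\theta a^N$ uses $e$ only as its first edge, and sends $V_S$ into $Z$. Hence it sends the states of our pairs to independent, identically distributed points of $Z$. By the Cauchy–Schwarz inequality, each pair is merged with probability at least $1/|Z|$, independently of the others.

Consequently, the probability that $(x,y)$ is $D$-free and not mergeable is at most
$$2^{-T/2}+P\bigl[|Z|>N^{1/2+\tau/6}\bigr]+\exp(-N^{\tau/6}/5).$$
We conclude by Proposition 1 and a union bound over the $N^2$ pairs. $\square$

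PROOF OF THEOREM 2. Choose an integer $K$ with $K\delta/2\ge A+2$. Put $D=\lfloor c\log N\rfloor$ and $R=(6K)^KD$, with $c>0$ so small that $2\Delta^{R+1}\le N^{\delta/4}$.

Fix distinct states $x,y\in V$. The *depth* of a state is its directed distance from $\{x,y\}$. Reveal, in breadth-first order, the edges leaving the states of depth less than $R$. This involves at most $N^{\delta/4}$ states and at most $N^{\delta/4}$ edges. Call an edge a *surplus* edge if it ends at a state already seen. The other edges form a forest, and each of them increases the depth by one.

Each edge is a surplus edge with conditional probability at most $N^{-3\delta/4}$. So there are $K$ or more of them with probability at most $N^{-K\delta/2}$. With probability $1-O(N^{-A})$, every pair therefore has fewer than $K$ surplus edges, and the conclusion of Lemma 4 holds. We work on this event. Assuming that no small closed set can be reached from $x$ or $y$, we shall either merge $(x,y)$ or send it to a $D$-free pair.

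Among the $K$ disjoint intervals $[r,6Kr)$ with $r=(6K)^iD$ and $0\le i<K$, choose one that contains the depth of no source of a surplus edge. In this range of depths, every outgoing edge belongs to the forest.

From any state of depth less than $r$, one can reach depth $r$. Otherwise the states reachable from it would form a small closed set. A shortest path doing so uses each surplus edge at most once, and has at most $r$ consecutive forest edges. Its length is thus at most $2Kr$.

Apply such a path to bring $x$ to depth $r$. The image of $y$ has depth at most $2Kr$. If that depth is less than $r$, apply a second such path to bring it to depth $r$; meanwhile the image of $x$ descends in the forest. Both images now have depth in $[r,3Kr]$. At most $v$ more steps bring them to states $x',y'\in V$. If $x'=y'$, we are done.

Suppose that one is a proper ancestor of the other in the forest, say $y'=x'\cdot w$ for a nonempty closed path $w$. One of $a$ and $b$, say $u$, is not a prefix of $www\cdots$. Then $u$ is not a prefix of $wu$. So neither of $x'\cdot u$ and $y'\cdot u=x'\cdot wu$ is an ancestor of the other.

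In all remaining cases we have reached two states of $V$, with depths in $[r,3Kr+4v]$, neither of which is an ancestor of the other. As $3Kr+4v+D<6Kr$, all paths of length at most $D$ from them follow the forest. The pair is thus $D$-free, hence mergeable. $\square$

1.3. *Counting principal components.* The *profile* of a set $X$ of states is the vector $k$ with entries $k_I=|X\cap V_I|$. Writing $d_I$ for the out-degree of $I$, put
$$|k|=\sum_I k_I,\qquad m_J=\sum_{e:I\to J}k_I,\qquad \sigma=\sum_J(m_J-k_J)=\sum_I(d_I-1)k_I .$$

PROPOSITION 5. *The profile of a principal component satisfies $m_J\ge k_J\ge1$ for all $J$, together with $\chi\le\sigma\le\Delta|k|$ and $|k|\le2v\sigma$. There is a constant $C$ such that at most $C^\sigma$ such profiles have a given $\sigma$, and each occurs with probability at most*
$$(C\sigma)^\sigma\prod_J n_J^{-(m_J-k_J)} .$$

PROOF. Each state of the component receives an edge from the component, so $m_J\ge k_J\geq1$. The bounds on $\sigma$ follow from its second expression.

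Each state of the component is reached from a state lying over a vertex with $d_I\ge2$, by a nonempty path whose interior lies over vertices of out-degree one. This path has length at most $v$, since $M$ has no cycle without an exit. It is determined by its first edge and its length. Hence
$$|k|\le v\sum_{d_I\ge2}d_Ik_I\le2v\sigma,$$
and there are at most $(2v\sigma)^v$ profiles. Finally, the expected number of closed sets of profile $k$ is
$$\prod_J\binom{n_J}{k_J}\Bigl(\frac{k_J}{n_J}\Bigr)^{m_J}\le \exp(|k|)\prod_J\Bigl(\frac{k_J}{n_J}\Bigr)^{m_J-k_J}.\qquad\square$$

**2. Is a random right resolver synchronizing?** In this part the fibre sizes are arbitrary. If one fibre is a singleton, then $\Phi$ is trivially synchronizing.

2.1. *Berlinkov's theorem and Morrison's question.* For one vertex with two loops and a fibre of size $n$, Berlinkov [2] proved that $q=\Theta(1/n)$. His proof uses Trahtman's stable pairs [8] and an analysis of the highest trees of a random mapping. Nicaud [7], Chapuy and Perarnau [3] and Martinsson [5] gave other proofs that $q\to0$, with bounds on the length of a reset word.

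Morrison [6] estimated the proportion of synchronizing resolvers over three bases with two vertices, for strongly connected graphs with four to eight states. All the averages exceed $0.9$. Citing Berlinkov's theorem, he suggested that a rigorous high-probability statement should hold for right resolvers.

The theorems on automata do not apply directly. The return maps to a fibre are in general neither independent nor uniform, since cycles share edges and pass through fibres of unrelated sizes. As in Berlinkov's theorem, we do not condition on strong connectivity. Note, however, that given that a set of states is a principal component, the resolver on it is uniform among the strongly connected resolvers on that set.

2.2. *A necessary and sufficient condition.*

THEOREM 6. *There is a constant $C$, depending only on $M$, such that for all fibre sizes $n_I\ge2$,*
$$(CN)^{-C}\le q\le C/N .$$
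*In particular, along a sequence of such sizes, $\Phi$ is synchronizing with probability tending to one if and only if $N\to\infty$.*

We shall use an elementary fact.

LEMMA 7. *Let $f$ be a uniform random map from a set $X$ to a set of size $n$, and let $t\le\min(|X|,n)$ be a positive integer. Then $P[|f(X)|<t/4]\le2^{-t/2}$.*

PROOF. Reveal $t$ values of $f$. On this event, at least $3t/4$ of them repeat an earlier value at a time when fewer than $n/4$ values have appeared. The probability is at most $2^t4^{-3t/4}$. $\square$

PROOF OF THEOREM 6. *Upper bound.* Deleting edges and vertices of the base can only make synchronization harder. We may therefore replace $M$ by $\gamma\cup\eta$, which has the same width.

The ear has fewer than $v$ interior vertices. So there is $\delta\in\{100^{-1},\dots,100^{-v}\}$ such that none of their fibres has its size in $[N^{\delta/100},N^\delta)$. We distinguish two cases.

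*First case: every fibre has at least $N^\delta$ states.* By Corollary 3, it suffices to bound the probability of a small principal component. For the profile of such a component, $\sum_{J\in\gamma}(m_J-k_J)$ equals the value of $k$ at the source of the last edge of $\eta$, so it is at least $1$. Hence
$$\prod_Jn_J^{-(m_J-k_J)}\le N^{-1}N^{-\delta(\sigma-1)}.$$
By Proposition 5, the probability is at most
$$\frac1N\sum_{1\le\sigma\le\Delta N^{\delta/4}}C\sigma\,(C\sigma N^{-\delta})^{\sigma-1}=O(1/N).$$

*Second case: some fibre on the ear has fewer than $N^{\delta/100}$ states.* Let $L$ be the first vertex of the ear with such a fibre, and put $m=n_L$. Write $\eta=\eta_1e'\eta_2$, where the edge $e'$ ends at $L$. The fibres met along $\eta_1$ have at least $N^\delta$ states.

Put $T=\lceil N^{\delta/10}\rceil$. Call $x\in V$ *long* if the states $x\cdot a^j\alpha$, $0\le j<T$, are distinct. This property depends only on the maps of $\gamma$.

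Condition on those maps, and fix $x,y\in V$ with $x$ long. By repeated use of Lemma 7, the states $x\cdot a^j\alpha\eta_1$ take at least $t=4^{-v}T$ values, except with probability at most $v2^{-t/2}$. Consider the pairs
$$\{x\cdot a^j\alpha\eta_1,\ y\cdot a^j\alpha\eta_1\},\qquad 0\le j<T.$$
If one of them is a singleton, then $x$ and $y$ are mergeable. Otherwise they are the edges of a graph with at least $t$ non-isolated vertices, which contains a forest with at least $t/2$ edges.

The map $f_{e'}$ is an independent uniform colouring of this forest with $m$ colours. If $x$ and $y$ are not mergeable, the colouring is proper, and this has probability at most $(1-1/m)^{t/2}$. Since $t/m\ge4^{-v}N^{9\delta/100}$, a union bound shows that, with probability $1-O(1/N)$, every long state is mergeable with every state of $V$.

Suppose that this holds and that $\Phi$ is not synchronizing. Some pair in $V_L$ is not mergeable. Its images $z,z'$ under $\eta_2$ are distinct, and neither $z\cdot\theta$ nor $z'\cdot\theta$ is long. Given the maps of the ear, there are at most $m^2$ possibilities for $(z,z')$.

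Fix one of them, and regard $z$ and $z'$ as already seen. Follow $\theta a^{T-1}\alpha$ from $z$ and then from $z'$, stopping each exploration when an edge ends at a state already seen. If neither $z\cdot\theta$ nor $z'\cdot\theta$ is long, both explorations are stopped in this way. Each has $O(T)$ steps, all in fibres of size at least $N$, so each is stopped with conditional probability $O(T^2/N)$. The total contribution is
$$O(m^2T^4/N^2)=O(1/N).$$

*Lower bound.* We return to the original base $M$. Let $B$ be twice the number of its nonempty paths of length at most $v$, and put $N'=\max(N,2B)$. Call a fibre *narrow* if it has at most $N'$ states. Every cycle of $M$ meets a narrow fibre.

In each narrow fibre, mark one red state and one blue state. Starting from these states, reveal outgoing edges one at a time, giving each newly found state the colour of its predecessor. Call an edge *proper* if it ends at the marked state of its own colour in a narrow fibre, or at a new state of a fibre that is not narrow.

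As long as all edges are proper, at most $B$ edges are revealed. Indeed, a path with no narrow fibre in its interior has length at most $v$. Each edge is proper with conditional probability at least $\min(1/N',1/2)=1/N'$. So with probability at least $N'^{-B}$ all of them are proper. The red states and the blue states then form two disjoint closed sets. $\square$

EXAMPLE. Add a loop at $J$ to the example of the introduction, keeping $n_I=2$. The width becomes $n_J$, and $q=O(1/n_J)$. A single cycle of large fibres is enough, even though the other fibre stays bounded.

**3. The order of the failure probability and the $O(G)$ conjecture.** In this part all the fibres are large.

3.1. *Fibres of comparable sizes.*

THEOREM 8. *Fix $\rho\ge1$ and assume that $n\le n_I\le\rho n$ for every $I$. Then, as $n\to\infty$,*
$$q=\Theta(n^{-\chi}).$$
*Moreover, given that $\Phi$ is not synchronizing, with probability $1-O(1/n)$ some principal component has exactly one state over each vertex of out-degree at least two.*

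PROOF. Apply Corollary 3 with $\delta=1/2$ and $A=\chi+1$. Up to an error $O(n^{-\chi-1})$, a failure requires a principal component with at most $N^{1/8}$ states. By Proposition 5, for each fixed $j\ge\chi$, such a component with $\sigma\ge j$ exists with probability at most
$$\sum_{j\le\sigma\le\Delta N^{1/8}}(C\sigma/n)^\sigma=O(n^{-j}).$$
Taking $j=\chi$ gives the upper bound.

For the lower bound, call a set with one state in each fibre a *section*. Say that it is *isolated* if both it and its complement are closed; this prevents synchronization. The expected number of isolated sections is
$$\prod_In_I\ \prod_{e:I\to J}\frac1{n_J}\Bigl(1-\frac1{n_J}\Bigr)^{n_I-1}=\Theta(n^{-\chi}).$$
Two distinct closed sections are disjoint, because a nonempty intersection would be closed and so would meet every fibre. The expected number of pairs of distinct closed sections is therefore $O(n^{-2\chi})$. Bonferroni's inequality gives the lower bound.

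Finally, $\sigma=\chi$ holds exactly when $k_I=1$ at every vertex with $d_I\ge2$. The last assertion follows from the estimate with $j=\chi+1$ and the lower bound. $\square$

REMARKS.

- For $\chi=1$, Theorem 8 shows that the upper bound of Theorem 6 has the best possible order. The base with one vertex and two loops gives back Berlinkov's theorem.
- For fibres of very different sizes, Theorem 6 places $q$ between two powers of $N$. We do not determine its exact order in that case.

3.2. *The $O(G)$ conjecture for random graphs.* Write $H\le_S G$ when there is a synchronizing right resolver from $G$ onto $H$. The $O(G)$ conjecture [1] asserts that, for strongly connected $G$, the graphs $H\le_SG$ have a unique $\le_S$-minimal element $O(G)$. One synchronizing resolver onto a minimal graph does not suffice to verify this, since every other synchronizing factor of $G$ must also be examined.

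We use two known results. A *cycle of bunches* is a simple cycle in which edges may be replaced by several parallel edges.

(a) (Ashley, Marcus and Tuncel [1], Theorem 3.2 and Corollary 3.3.) Every graph $G$ has a unique minimal right-resolving factor $M(G)$, and all right resolvers $G\to M(G)$ have the same vertex map.

(b) (MacDonald [4], extending Trahtman [8].) If $H$ is strongly connected and $M(H)$ is a cycle of bunches, then $H$ has a synchronizing right resolver onto a cycle of bunches whose length is the period of $H$.

THEOREM 9. *Assume that $M=M(M)$, and let $n=\min_In_I$. With probability $1-O(1/n)$, the graph $G$ has a unique principal component $G_0$, and $M\le_SH$ for every right-resolving factor $H$ of $G_0$. On this event the $O(G)$ conjecture holds for $G_0$, with $O(G_0)=M$.*

PROOF. By Theorem 6, we may assume that $\Phi$ is synchronizing. The principal component $G_0$ is then unique. Let $\Psi:G_0\to H$ be a right resolver. By (a), there is a right resolver $\Theta:H\to M$, and $\Theta\circ\Psi$ has the same vertex map as $\Phi$ on $G_0$.

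If $M$ has no parallel edges, then $\Theta\circ\Psi=\Phi$ on $G_0$. A path that collapses a fibre of $G_0$ then collapses the corresponding fibre of $H$, and we are done.

Otherwise, fix in advance a simple cycle of $M$ through one of two parallel edges, and let $\ell$ be its length. Adding all the edges parallel to its own gives a cycle of bunches $M'$ of positive excess. By Theorem 6 again, we may assume that the part of $G$ over $M'$ is synchronizing. Let $G'$ and $H'$ be the parts of $G_0$ and $H$ over $M'$. Then $\Psi$ restricts to a right resolver from $G'$ onto $H'$.

Since $G'\to M'$ is synchronizing, $G'$ has a unique principal component. That component has period $\ell$, because states in different cyclic classes cannot be merged. Its image $H''$ is closed, strongly connected and reachable from every state of $H'$. The period of $H''$ both divides $\ell$ and is a multiple of $\ell$, so it equals $\ell$.

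By (b), $H''$ has a synchronizing right resolver onto a cycle of bunches of length $\ell$. The fibres of this resolver are the cyclic classes of $H''$, which are also its fibres over $M'$. We can therefore identify the target with $M'$ without changing the vertex map.

Use this labelling on the edges of $H''$, and keep $\Theta$ on the other edges of $H$. This gives a right resolver $H\to M$. Along $M'$, the states of a fibre can be driven one after another into the closed set $H''$, and then merged there. Hence $M\le_SH$. $\square$
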